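\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\numberwithin{equation}{section}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\R{\mathbb{R}}
\newcommand\Int{\operatorname{Int}}

\begin{document}

\title{Dynamics alternative and generic convergence to cycles for non-differentiable strongly monotone discrete dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For general strongly monotone maps, generic convergence to cycles has been available only under $C^1$-smoothness. We prove it for semismooth maps with compact and strongly positive difference quotients. Such maps need not be differentiable, and their derivatives may have jumps of any size. For a dissipative system of this kind, we find $\delta>0$ and an integer $m$ such that every orbit either is $\delta$-unstable from above and below, or converges to a cycle of minimal period at most $m$. The latter occurs for all initial points outside finitely many Lipschitz hypersurfaces. Both conclusions persist under Lipschitz-small semismooth perturbations, monotone or not. The results cover every dissipative strongly monotone piecewise affine map, time-periodic parabolic equations with piecewise smooth or semialgebraic nonlinearities, and fully nonlinear uniformly parabolic Bellman equations.
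\end{abstract}

\section{Introduction}

The theory of monotone dynamical systems rests on Hirsch's theorem \cite{H88} that the generic precompact orbit of a strongly monotone semiflow approaches the set of equilibria (see \cite{HS05} for a survey). This theorem needs only continuity. For $C^1$-semiflows, Pol\'a\v{c}ik \cite{P89} and Smith and Thieme \cite{ST91} strengthened its conclusion to convergence to a single equilibrium.

For mappings, and so for time-periodic equations, the corresponding theory has depended on differentiability from the start. Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92} proved \emph{generic convergence to cycles} for injective $C^{1,\alpha}$-maps with compact, strongly positive derivatives. They derived it from what is now called the \emph{dynamics alternative}:

\vskip 2mm
\emph{A precompact orbit either converges to a linearly stable cycle, or is unstable with respect to every ordered perturbation of its initial point.}
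\vskip 2mm

\noindent Hess and Pol\'a\v{c}ik \cite{PH93} showed that the stable periods are bounded. The regularity was lowered to $C^1$ by Tere\v{s}\v{c}\'ak \cite{T94} and by Wang and Yao \cite{WY20}. In \cite{WY21}, Wang and Yao obtained the $C^1$-alternative with bounded periods, together with its robustness under $C^1$-perturbations. Measure-theoretic versions are in \cite{WYZ,WY22}.

Much less is known without smoothness. Hirsch \cite{H85} found stable cycles in attractors. Tak\'a\v{c} \cite{Ta92} confined the $\om$-unstable points to countably many Lipschitz hypersurfaces and studied the limit sets of the remaining points. There are convergence theorems under global structural assumptions, such as nonexpansiveness or convexity \cite{LN12,AGL}. The description of typical orbits of continuous, or even Lipschitz, strongly monotone maps is recorded as an open problem in \cite[Section 1]{WYZ}; see also \cite[Section 1]{WY21}. In particular, the theorems above are lost as soon as a model contains a maximum, a minimum or an absolute value. To our knowledge, the question was open even for piecewise affine maps.

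In this paper, we establish the dynamics alternative and generic convergence to cycles for a class of non-differentiable maps that contains these models. Let $X$ be a Banach space. We say that $F:X\to X$ has \emph{compact quotients} if $(Fy_k-Fx_k)/\norm{y_k-x_k}$ has a convergent subsequence whenever $x_k\ne y_k$ converge to a common limit. We call $F$ \emph{semismooth} if, for all $z,h\in X$, there is a vector $F'(z;h)$ such that
\begin{equation}\label{E:ss}
\frac{F(z+s_kh_k)-F(z+s_k'h_k)}{s_k-s_k'}\longrightarrow F'(z;h)
\end{equation}
whenever $h_k\to h$, $s_k>s_k'\ge0$ and $s_k\to0$. This is a derivative-free form of the notion of Mifflin \cite{Mi77} and Qi and Sun \cite{QS93}. Neither linearity of $F'(z;h)$ in $h$ nor continuity in $z$ is required. Our standing hypotheses are as follows.

\vskip 2mm
\noindent\textbf{(H1)} $X$ is strongly ordered by a solid cone $C$.

\vskip 1mm
\noindent\textbf{(H2)} $F:X\to X$ has compact quotients. Moreover, if $x_k\to z$, $t_k\downarrow0$ and $h>0$, then every limit point of $(F(x_k+t_kh)-Fx_k)/t_k$ lies in $\Int C$.

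\vskip 1mm
\noindent\textbf{(H3)} $F$ is semismooth.
\vskip 2mm

The compact $C^1$-maps with strongly positive derivative, studied in \cite{WY21}, satisfy (H2)-(H3). In finite dimensions, (H2) holds for locally Lipschitz maps with strongly positive Clarke Jacobians. Among locally Lipschitz maps, (H3) holds for those that are piecewise $C^1$, semialgebraic, or componentwise differences of convex functions.

\begin{thma}[Dynamics alternative without differentiability]
Assume \textnormal{(H1)-(H3)}, and let $F$ be compact and pointwise dissipative. Then there are $\delta>0$ and an integer $m\ge1$ such that every $x\in X$ has at least one of the following properties:

\textnormal{(a)} $\om(x,F)$ is a cycle of minimal period at most $m$;

\textnormal{(b)} $\limsup_{n\to\infty}\norm{F^ny-F^nx}\ge\delta$ for all $y>x$ and all $y<x$.

\noindent If $\om(x,F)$ is a linearly unstable cycle, then \textnormal{(b)} holds with some $\delta'>0$, depending on $x$, in place of $\delta$.
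\end{thma}

Linear stability is defined in Section \ref{S:pre} through one-sided derivatives, and has its usual meaning for $C^1$-maps. So Theorem A contains \cite[Theorem A]{WY21}. It yields the following description of typical orbits.

\begin{corb}[Generic convergence to cycles]
Under the hypotheses of Theorem A, there are finitely many Lipschitz hypersurfaces outside which every point converges to a cycle of minimal period at most $m$. The set of points that converge to a linearly stable cycle of minimal period at most $m$ is prevalent and contains an open dense subset of $X$.
\end{corb}

Next, we turn to perturbations. For $B\subset X$ and a map $G$, let $\norm{G}_B$ be the sum of $\sup_{x\in B}\norm{Gx}$ and the Lipschitz constant of $G|_B$. For a cone $P$, we write $\pm P=P\cup(-P)$.

\begin{thmc}[Robustness]
Assume \textnormal{(H1)-(H2)}. Let $F$ be compact and pointwise dissipative with attractor $A$, and let $B\supset A$ be open. Then there are a solid cone $P\subset\{0\}\cup\Int C$, an open set $D\supset A$ and $\eta>0$ with the following property. For every compact semismooth map $G:X\to X$ with compact quotients and $\norm{G-F}_B\le\eta$, there are $\delta>0$ and $m\ge1$ such that every $x\in D$ satisfies at least one of:

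\textnormal{(a)} $\om(x,G)$ is a cycle of minimal period at most $m$;

\textnormal{(b)} $\limsup_{n\to\infty}\norm{G^ny-G^nx}\ge\delta$ for all $y\in D$ with $y-x\in\pm P\setminus\{0\}$.

\noindent Moreover, \textnormal{(a)} holds for all $x\in D$ outside finitely many Lipschitz hypersurfaces.
\end{thmc}

Here $G$ need not be monotone. In contrast with the $C^1$-result \cite[Theorem C]{WY21}, our $m$ is allowed to depend on $G$. We also obtain a nonsmooth counterpart of the theorems of Pol\'a\v{c}ik and of Smith and Thieme.

\begin{cord}[Generic convergence for semiflows]
Let $\Phi$ be a continuous semiflow on $X$ such that each $\Phi_t$, $t>0$, satisfies the hypotheses of Theorem A. Then every point outside finitely many Lipschitz hypersurfaces converges to an equilibrium.
\end{cord}

The earlier proofs use exponential separation for a continuous family of linear operators. That family allows one to transfer the growth rate of a pair of nearby orbits to a neighborhood of fixed size. No such family exists here, and we replace it by two ingredients.

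The first is a domination estimate for triples of orbits (Proposition \ref{P:dom}). Near a point $z$, semismoothness makes the map almost linear along each ray from $z$. Comparison with points of this ray shows that unordered differences shrink relative to ordered ones, by a nonlinear variant of Birkhoff's contraction argument \cite{B57}. However, the estimate holds only within a radius $r(z)$, for which semismoothness gives no uniform lower bound.

The second ingredient makes up for this. We combine Pliss times \cite{Pl72} with the maximal ergodic theorem to find a recurrent orbit along which $r$ is rarely small, and we show that this orbit is periodic. A similar use of domination and averages occurs in $C^1$-Pesin theory \cite{ABC}. We also borrow three ideas from the monotone theory: a smaller invariant cone from \cite{T94}, the limit of a sequence of stable orbits from \cite{PH93}, and separating hypersurfaces from \cite{Ta92}. We make no claim about Lipschitz maps that are not semismooth.

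The paper is organized as follows. Section \ref{S:pre} fixes the notation, constructs the smaller cone and states the domination estimate. In Section \ref{S:alt}, we prove the alternative in the general form needed for Theorems A and C. The domination estimate is proved in Section \ref{S:dom}, and the results stated above in Section \ref{S:proofs}. Section \ref{S:ex} contains the applications.

\section{Notations and Preliminary results}\label{S:pre}

A cone is a closed convex set $C\subset X$ with $\lambda C\subset C$ for $\lambda>0$ and $C\cap(-C)=\{0\}$. It is solid if $\Int C\neq\emptyset$. The relations $x\le y$, $x<y$ and $x\ll y$ mean that $y-x$ lies in $C$, $C\setminus\{0\}$ and $\Int C$, respectively. A map $F$ is \emph{strongly monotone} if $x<y$ implies $Fx\ll Fy$. Fix $e\in\Int C$ so large that $-\norm ve\le v\le\norm ve$ for all $v$, and put
$$\ell(v)=\max\{s\in\R: v\ge se\}.$$
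The function $\ell$ is superadditive, positively homogeneous and $1$-Lipschitz. We have $C=\{\ell\ge0\}$ and $\Int C=\{\ell>0\}$.

We write $\om(x,F)$ for the $\om$-limit set of $x$, and call a periodic orbit a \emph{cycle}. A continuous map is \emph{compact} if it sends bounded sets to relatively compact sets, and \emph{pointwise dissipative} if one bounded set attracts every point. A map with both properties has an \emph{attractor}, that is, a compact invariant set that attracts all bounded sets \cite[Theorem 2.4.7]{Ha88}.

A cycle is \emph{linearly unstable} if, for one of its points $p$ and some multiple $n$ of its period,
\begin{equation}\label{E:unst}
(F^n)'(p;e)\ge2e\quad\text{and}\quad(F^n)'(p;-e)\le-2e.
\end{equation}
Otherwise it is \emph{linearly stable}. For $C^1$-maps satisfying (H2), the Krein--Rutman theorem shows that linear instability means that the derivative along the cycle has spectral radius greater than $1$.

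A \emph{Lipschitz hypersurface} is the zero set of a Lipschitz function $\varphi:X\to\R$ with $\varphi(x+te)=\varphi(x)+t$. It is a Lipschitz graph over any closed hyperplane transverse to $e$. In particular, it is closed and nowhere dense, and it meets each line parallel to $e$ exactly once. A set is \emph{prevalent} \cite{HSY} if its complement lies in a Borel set all of whose translates are null for one compactly supported probability measure. If a Borel set meets every line parallel to $e$ in a countable set, then its complement is prevalent, as one sees by using Lebesgue measure on a segment.

\begin{lem}\label{L:basic}
\textnormal{(i)} A map with compact quotients is locally Lipschitz, and its iterates have compact quotients.

\textnormal{(ii)} A composition of locally Lipschitz semismooth maps is semismooth.

\textnormal{(iii)} \textnormal{(H1)-(H2)} imply that $F$ is strongly monotone.
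\end{lem}

\begin{proof}
(i) If $F$ were Lipschitz on no neighborhood of some point, there would be a sequence of quotients whose norms tend to infinity. A quotient of $F^{n+1}$ is either zero or a quotient of $F$ times the bounded factor $\norm{F^ny_k-F^nx_k}/\norm{y_k-x_k}$.

(ii) Let $s_k,s_k',h_k$ be as in \eqref{E:ss}, and put $g_k=(F(z+s_kh_k)-Fz)/s_k$. Then $g_k\to g:=F'(z;h)$ and
$$F(z+s_kh_k)=Fz+s_kg_k,\qquad F(z+s'_kh_k)=Fz+s_k'g_k+o(s_k-s_k').$$
Hence the quotients \eqref{E:ss} of $G\circ F$ converge to $G'(Fz;g)$.

(iii) Let $h>0$ and $\psi(t)=\ell(F(x+th)-Fx)$. By superadditivity and (H2), the lower right Dini derivative of the continuous function $\psi$ is everywhere positive. So $\psi(1)>\psi(0)=0$.
\end{proof}

For $\kappa\in(0,1)$, define
$$\rho(v)=\frac{\ell(v)-\kappa\norm v}{1+\kappa},\qquad P=\{v\in X:\rho(v)\ge0\}.$$
Then $\rho$ is superadditive, positively homogeneous and $1$-Lipschitz, and $P$ is a cone contained in $\{0\}\cup\Int C$. We will work with maps $f$ that satisfy, for some $\sigma\in(0,1)$ and all $x,y$ in an open set $U$,
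\begin{align}
\norm{fy-fx}&\le\sigma^{-1}\norm{y-x},\label{E:lip}\\
\rho(fy-fx)&\ge\sigma\norm{y-x}\quad\text{if }y-x\in P.\label{E:cone}
\end{align}

\begin{prop}\label{P:cone}
Assume \textnormal{(H1)-(H2)}. Let $K$ be compact with $F(K)\subset K$, and let $B\supset K$ be open. Then there are $\kappa,\sigma,\eta\in(0,1)$ and a bounded open set $U$ with $K\subset U\subset B$, such that $\rho(e)>0$ and the following hold.

\textnormal{(i)} If $\norm{G-F}_B\le\eta$, then $f=G^2$ satisfies \eqref{E:lip}-\eqref{E:cone} on $U$.

\textnormal{(ii)} If $x<y$ and the $F$-orbits of $x,y$ eventually stay in $U$, then $F^{2n}y-F^{2n}x\in P\setminus\{0\}$ for all large $n$.
\end{prop}

\begin{proof}
Write $\Delta(x,v)=F(x+v)-Fx$. Since $K$ is compact, it has a bounded open neighborhood $V\subset B$ on which $F$ is $L$-Lipschitz, with $L\ge1$. Let $d_0$ be the diameter of $V$. We shrink $V$ twice.

First, we may assume that $\ell(\Delta(x,se))\ge\mu s$ for some $\mu\in(0,1)$, all $x\in V$ and all $0<s\le d_0$. Otherwise there are $x_k\to z\in K$ and $s_k\to s$ with $\ell(\Delta(x_k,s_ke))/s_k\to0$. This contradicts (H2) if $s=0$, and strong monotonicity if $s>0$. By monotonicity, it follows that
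\begin{equation}\label{E:mu}
\ell(\Delta(x,v))\ge\mu\,\ell(v)\qquad\text{for }v\ge0,\quad x,x+v\in V.
\end{equation}

Now consider $v>0$, $v'=\Delta(x,v)$ and $v''=\Delta(x',v')$, where $x$, $x+v$, $x'$ and $x'+v'$ lie in $V$. Put $\theta=\mu^2/(2L)$. After a second shrinking, there is $c>0$ such that always
\begin{equation}\label{E:harnack}
\norm{v'}\le\theta\norm v\qquad\text{or}\qquad\ell(v'')\ge c\norm v.
\end{equation}
If not, there is a sequence of such configurations, with all four points converging to points of $K$, such that $\norm{v_k'}>\theta\norm{v_k}$ and $\ell(v_k'')/\norm{v_k}\to0$. By strong monotonicity, $v_k\to0$. By compact quotients, a subsequence of $v_k'/\norm{v_k}$ converges to some $h\in C$ with $\norm h\ge\theta$. Then (H2) and the Lipschitz continuity of $F$ give a limit point of $v''_k/\norm{v_k}$ in $\Int C$, a contradiction.

Decrease $c$ so that $\kappa:=c/(2L^2)$ satisfies $\kappa<1$ and $\kappa\norm e<1$. Then $\rho(e)>0$. By \eqref{E:mu}, $\ell(v'')\ge\mu^2\ell(v)$. In the first case of \eqref{E:harnack} we have $\norm{v''}\le\mu^2\norm v/2$, and in the second we use $\norm{v''}\le L^2\norm v$. Hence
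\begin{equation}\label{E:double}
\frac{\ell(v'')}{\norm{v''}}\ge\min\Big\{\frac{2\ell(v)}{\norm v},\,2\kappa\Big\}.
\end{equation}
In particular, if $v\in P$, then $\ell(v'')-\kappa\norm{v''}\ge\ell(v'')/2$, and so $\rho(v'')\ge\mu^2\kappa\norm v/4$.

Put $\sigma=\min\{\mu^2\kappa/8,(2L)^{-2}\}$. Choose an open set $U$ with $K\subset U\subset V$, and $0<\eta\le\sigma/(3L)$, such that every point within distance $\eta$ of $F(U)$ lies in $V$. Assertion (ii) follows by iterating \eqref{E:double} with $x'=Fx$, because $\ell(Fy-Fx)>0$ when $x<y$.

For (i), let $x,y\in U$, $v=y-x$ and $x'=Gx$. The points $Gx$, $Gy$ and $x'+v'$ lie in $V$, and $\norm{Gy-(x'+v')}\le\eta\norm v$. Therefore
$$\norm{G^2y-G^2x}\le(L+\eta)^2\norm v,\qquad\norm{G^2y-G^2x-v''}\le3L\eta\norm v.$$
These inequalities give \eqref{E:lip} and \eqref{E:cone}.
\end{proof}

Until the end of Section \ref{S:dom}, we use only the following assumption.

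\vskip 2mm
\noindent\textbf{(S)} The map $f:X\to X$ is semismooth, has compact quotients and satisfies \eqref{E:lip}-\eqref{E:cone} on an open set $U$. The set $K\subset U$ is compact and $f(K)\subset K$.
\vskip 2mm

Note that \eqref{E:cone} remains true if $P$ and $\rho(v)$ are replaced by $-P$ and $\rho(-v)$. We call an orbit of $f$ \emph{admissible} if it lies in $U$, is relatively compact, and has its $\om$-limit set in $K$. The next lemma is classical (see \cite{HS05}).

\begin{lem}\label{L:unord}
Assume \textnormal{(S)}, and let $x$ have an admissible orbit.

\textnormal{(i)} If $f^{n+q}x-f^nx\in\pm P$ for some $n\ge0$ and $q\ge1$, then $f^{jq}x$ converges as $j\to\infty$.

\textnormal{(ii)} No two distinct points of $\om(x,f)$ differ by an element of $P$.
\end{lem}

\begin{proof}
(i) The sequence $f^{jq}x$ is relatively compact and eventually monotone for $P$.

(ii) Suppose that $a,b\in\om(x,f)$ and $b-a\in P\setminus\{0\}$. Then $\rho(fb-fa)>0$, so $\rho(f^{n+q}x-f^nx)>0$ for some $n$ and $q\ge1$. By (i), $\om(x,f)$ is a cycle, and $b=f^ja$ for some $j\ge1$. By (i) again, the periodic sequence $(f^{ij}a)_i$ converges. Hence it is constant and $b=a$, a contradiction.
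\end{proof}

The following estimate is our substitute for exponential separation.

\begin{prop}[Domination]\label{P:dom}
Assume \textnormal{(S)}. Then there are an integer $N\ge1$ and a function $r:K\to(0,\infty)$ with the following property. Let $z\in K$, $\norm{u-z}<r(z)$ and $\norm{y-z}<r(z)$. Put
$$v_n=f^nu-f^nz,\qquad w_n=f^ny-f^nu.$$

\textnormal{(i)} If $w_0\in\pm P\setminus\{0\}$ and $v_N\notin\pm P$, then $\displaystyle\frac{\norm{v_N}}{\norm{v_0}}\le\frac18\,\frac{\norm{w_N}}{\norm{w_0}}$.

\textnormal{(ii)} If $v_0\in\pm P\setminus\{0\}$ and $w_N\notin\pm P$, then $\displaystyle\frac{\norm{w_N}}{\norm{w_0}}\le\frac18\,\frac{\norm{v_N}}{\norm{v_0}}$.
\end{prop}

It is essential that $N$ does not depend on $z$, and that $\norm{v_0}$ and $\norm{w_0}$ need not be comparable. The proof is postponed to Section \ref{S:dom}.

\section{Dynamics alternative for cone-preserving semismooth maps}\label{S:alt}

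This section is devoted to the following theorem, which underlies both Theorem A and Theorem C.

\begin{thm}\label{T:main}
Assume \textnormal{(S)}. Then there are $\delta>0$ and $m\ge1$ with the following property. Suppose that the orbit of $x$ is admissible, the orbit of $y$ lies in $U$, $y-x\in\pm P\setminus\{0\}$, and
$$\limsup_{n\to\infty}\norm{f^ny-f^nx}<\delta.$$
Then $\om(x,f)$ is a cycle of minimal period at most $m$.
\end{thm}

Let $N$ and $r$ be as in Proposition \ref{P:dom}, and put $g=f^N$ and $\Lambda=\sigma^{-N}$. If the orbits of $x$ and $y$ lie in $U$, then $\norm{gy-gx}\le\Lambda\norm{y-x}$. If in addition $y-x\in\pm P$, then $gy-gx\in\pm P$ and $\norm{gy-gx}\ge\Lambda^{-1}\norm{y-x}$, since $\rho(v)\le\norm v$.

We begin with orbits that are ordered with respect to a nearby cycle. They converge without any stability assumption.

\begin{lem}\label{L:trap}
Let $p\in K$ and $g^qp=p$. Then there is $r_1>0$ with the following property. If $u$ has an admissible orbit, and $u-p'\in\pm P$ and $\norm{u-p'}<r_1$ for a point $p'$ of the $g$-orbit of $p$, then $g^{jq}u$ converges as $j\to\infty$.
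\end{lem}

\begin{proof}
We may assume that $u\ne p'$. Put $v_n=g^nu-g^np'\in\pm P\setminus\{0\}$ and
$$w_n=g^{n+q}u-g^nu=v_{n+q}-v_n.$$
By Lemma \ref{L:unord}(i), we may assume that $w_n\notin\pm P$ for all $n$. Set
$$r_0=\min_ir(g^ip),\quad A_1=1+\Lambda^q,\quad A_2=\Lambda^q\prod_{n\ge0}(1+A_18^{-n}),\quad r_1=r_0/A_2.$$
We claim that, for all $n\ge0$,
\begin{equation}\label{E:trap}
\norm{w_n}\le A_18^{-n}\norm{v_n}\qquad\text{and}\qquad\norm{v_i}\le A_2\norm{v_0}\ \text{ for }i\le n+q.
\end{equation}
This is clear for $n=0$. Suppose it holds up to $n$. Then $g^nu$ and $g^{n+q}u$ are at distance less than $r_0$ from $g^np'$, and Proposition \ref{P:dom}(ii) gives the first inequality for $n+1$. So $\norm{v_{i+q}}\le(1+A_18^{-i})\norm{v_i}$ for all $i\le n+1$. Together with $\norm{v_i}\le\Lambda^q\norm{v_0}$ for $i<q$, this gives the second inequality for $n+1$.

By \eqref{E:trap}, $\sum_n\norm{w_n}<\infty$, which proves the lemma.
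\end{proof}

\noindent{\it Proof of Theorem \ref{T:main}.} Suppose that the theorem is false. Then for each $k\ge1$ there is a pair $x^k,y^k$ as in the statement, with $\delta=1/k$, such that $\om(x^k,f)$ is not a cycle of minimal period at most $k$. After dropping initial segments of the orbits, we have
$$0<d^k_n:=\norm{g^ny^k-g^nx^k}<1/k\qquad\text{for all }n\ge0.$$

\vskip 2mm
\emph{Step 1: Pliss times.} Call $n$ \emph{good for $k$} if $d^k_{n+j}\le2^jd^k_n$ for all $j\ge0$. We show that the good times have lower density at least $c_0:=\log2/\log(2\Lambda)$.

Let $b_n=\log d_n^k-n\log2$ and $M_n=\max_{j\ge n}b_j$. Then $M_n\le-n\log2$, and $n$ is good exactly when $b_n=M_n$. If $n$ is not good, then $M_n=M_{n+1}$. If $n$ is good, then $M_n-M_{n+1}\le b_n-b_{n+1}\le\log(2\Lambda)$. Hence the number of good times less than $n$ is at least $(M_0+n\log2)/\log(2\Lambda)$, as required.

\vskip 2mm
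\emph{Step 2: A limit measure.} Let $Z_k\subset K$ be the set of limit points of $g^nx^k$ as $n\to\infty$ through good times. Put
$$Z=\bigcap_{l\ge1}\overline{\bigcup_{k\ge l}Z_k}.$$
Let $\mu_k$ be a weak limit point of the empirical measures of the $g$-orbit of $x^k$. It is a $g$-invariant probability measure on $K$. By Step 1, it gives mass at least $c_0$ to every closed neighborhood of $Z_k$, and hence to $Z_k$. Let $\mu$ be a weak limit point of the $\mu_k$. Then $\mu$ is $g$-invariant and $\mu(Z)\ge c_0$.

For every $z\in Z$, there are $k_i\to\infty$ and times $n_i$, good for $k_i$, such that
\begin{equation}\label{E:approx}
u^i:=g^{n_i}x^{k_i}\to z\qquad\text{and}\qquad\tilde u^i:=g^{n_i}y^{k_i}\to z.
\end{equation}

\vskip 2mm
\emph{Step 3: $Z$ contains a periodic point.} Let $K_j$ be the closure of $\{z\in K:r(z)>1/j\}$. These closed sets increase to $K$. Proposition \ref{P:dom}(i) holds at every $z\in K_j$ with radius $1/j$, because its hypotheses are open in $z$ and its conclusion is closed in $z$.

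Choose $\eps>0$ with $(8\Lambda^2)^\eps\le2$, and then $j$ with $\mu(K\setminus K_j)<\eps c_0$. Let
$$W=\big\{z\in K:\ \#\{0\le i<n:g^iz\notin K_j\}\le\eps n\ \text{ for all }n\ge1\big\}.$$
The maximal ergodic theorem gives $\mu(K\setminus W)\le\mu(K\setminus K_j)/\eps<c_0$. So $\mu(Z\cap W)>0$. By Poincar\'e recurrence, there are $z\in Z\cap W$ and $q_l\to\infty$ such that $g^{q_l}z\in W$ and $g^{q_l}z\to z$. Fix $q=q_l\geq1$ such that $z'=g^qz$ satisfies $\norm{z-z'}<1/j$. We claim that
\begin{equation}\label{E:contract}
D_n:=\norm{g^nz-g^nz'}\le2^{-n}D_0\qquad\text{for all }n\ge0.
\end{equation}

Take $u^i,\tilde u^i$ as in \eqref{E:approx}. After passing to a diagonal subsequence, the limits
$$\lambda_n=\lim_{i\to\infty}\frac{\norm{g^{n+1}\tilde u^i-g^{n+1}u^i}}{\norm{g^n\tilde u^i-g^nu^i}}\in[\Lambda^{-1},\Lambda]$$
exist for all $n$. Since the times $n_i$ are good, $\lambda_0\cdots\lambda_{n-1}\le2^n$. For every $n$, we have
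\begin{equation}\label{E:bad}
D_{n+1}\le\Lambda D_n\le\Lambda^2\lambda_nD_n.
\end{equation}
If $g^nz'\in K_j$ and $D_n<1/j$, we have the better estimate
\begin{equation}\label{E:good}
D_{n+1}\le\tfrac18\lambda_nD_n.
\end{equation}
To see this, assume $D_{n+1}>0$. As $z$ is recurrent, both $g^{n+1}z$ and $g^{n+1}z'$ lie in $\om(z,f)$. By Lemma \ref{L:unord}(ii), their difference is outside the closed set $\pm P$. So $g^{n+1}u^i-g^{n+1}z'\notin\pm P$ for large $i$. Apply Proposition \ref{P:dom}(i) at the point $g^nz'$, with $u=g^nu^i$ and $y=g^n\tilde u^i$. Letting $i\to\infty$ gives \eqref{E:good}.

Now suppose that \eqref{E:contract} holds at all times less than $n$. Since $z'\in W$, the estimate \eqref{E:good} is available at all but at most $\eps n$ of these times. At the others we use \eqref{E:bad}. Thus
$$D_n\le8^{-n}(8\Lambda^2)^{\eps n}\,2^nD_0\le2^{-n}D_0,$$
and \eqref{E:contract} follows by induction. Finally,
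$$\norm{z-g^qz}=\lim_{l\to\infty}\norm{g^{q_l}z-g^q(g^{q_l}z)}=\lim_{l\to\infty}D_{q_l}=0.$$
So $p:=z\in Z$ satisfies $g^qp=p$.

\vskip 2mm
\emph{Step 4: The cycle captures the orbits.} Let $r_0=\min_nr(g^np)$, and let $r_1$ be given by Lemma \ref{L:trap}. In \eqref{E:approx}, fix $i$ so large that
$$\norm{u^i-p}<\min\{r_0/2,\,r_1/\Lambda\},\qquad1/k_i<r_0/2,\qquad k_i\ge Nq.$$
Put $v_n=g^nu^i-g^np$. As long as $v_1,\dots,v_n\notin\pm P$, Proposition \ref{P:dom}(i) gives by induction
$$\norm{v_n}\le8^{-n}\,\frac{d^{k_i}_{n_i+n}}{d^{k_i}_{n_i}}\,\norm{v_0}\le4^{-n}\norm{v_0}.$$
If this continues for all $n$, then $g^{jq}u^i\to p$. Otherwise, let $n\ge1$ be the first time with $v_n\in\pm P$. Then $\norm{v_n}\le\Lambda\norm{v_{n-1}}<r_1$, and Lemma \ref{L:trap} applies to $g^nu^i$.

In both cases, $\om(x^{k_i},f)$ is a cycle of minimal period at most $Nq\le k_i$. This contradicts the choice of $x^{k_i}$, and completes the proof.\hfill$\square$

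\section{Domination without linearization}\label{S:dom}

In this section, we assume (S) and prove Proposition \ref{P:dom}. Semismoothness enters only through the following lemma.

\begin{lem}\label{L:ray}
Let $z\in K$, $n\ge1$ and $\eps>0$. Write $u_n=f^nu$ and $v_n=f^nu-f^nz$. Then there is $r'>0$ such that
$$\norm{f(u_n+tv_n)-u_{n+1}-tv_{n+1}}\le\eps t\norm{v_0}$$
for all $u\in X$ and $t>0$ with $(1+t)\norm{v_0}<r'$.
\end{lem}

\begin{proof}
Otherwise, the inequality fails along sequences $u^k$ and $t_k$ with $s_k:=\norm{v_0^k}>0$ and $(1+t_k)s_k\to0$. Since $f^n$ has compact quotients, we may assume that $h_k:=v_n^k/s_k$ converges to some $h$. With $z_n=f^nz$, we have
$$u^k_n=z_n+s_kh_k,\qquad u_n^k+t_kv_n^k=z_n+(1+t_k)s_kh_k.$$
By \eqref{E:ss}, both $(f(u_n^k+t_kv_n^k)-u_{n+1}^k)/(t_ks_k)$ and $v^k_{n+1}/s_k$ converge to $f'(z_n;h)$. Their difference tends to zero, a contradiction.
\end{proof}

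\noindent{\it Proof of Proposition \ref{P:dom}.} Put $\gamma=1-\sigma^4/2$. Choose $N\ge2$ with $3\sigma^{-6}\gamma^{N-2}\le1/8$, and let $\eps=\sigma^{N+3}\gamma^N/2$. These numbers do not depend on $z$.

We treat both assertions together. Put $(\alpha_n,\beta_n)=(v_n,w_n)$ in case (i), and $(\alpha_n,\beta_n)=(w_n,v_n)$ in case (ii). Replacing $P$ by $-P$ if necessary, we may assume that $\beta_0\in P\setminus\{0\}$. Take $r(z)$ so small that the first $N$ iterates of $u$ and $y$ lie in $U$. By \eqref{E:lip}-\eqref{E:cone}, $\alpha_n\notin\pm P$ for $0\le n\le N$. Moreover, for $1\le n\le N$,
\begin{equation}\label{E:beta}
\norm{\beta_n}\ge\rho(\beta_n)\ge\sigma\norm{\beta_{n-1}}\ge\sigma^2\norm{\beta_n}.
\end{equation}
Define
$$\tau_n=\sigma^2\gamma^{1-n}\,\frac{\norm{\beta_0}}{\norm{\alpha_0}}.$$
Let $t_n=\tau_n$ in case (i), and $t_n=1/\tau_n$ in case (ii). In both cases,
$$t_n\norm{v_0}\le(\gamma^{-N}+\sigma^{-2})\norm{w_0}\qquad\text{for }1\le n\le N,$$
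and $\norm{w_0}<2r(z)$. So we can decrease $r(z)$ until, for all these $n$, the point $u_n+t_nv_n$ lies in $U$ and the inequality of Lemma \ref{L:ray} holds with $t=t_n$.

Suppose that $\beta_n-\tau_n\alpha_n\in P$ for some $1\le n<N$. The difference of the two points $u_n+w_n=f^ny$ and $u_n+t_nv_n$, taken in the appropriate order, is a positive multiple of $\beta_n-\tau_n\alpha_n$. The factor is $1$ in case (i) and $1/\tau_n$ in case (ii). Apply \eqref{E:cone} to these points, use Lemma \ref{L:ray}, and divide by this factor. The error from the lemma is then at most $\eps\tau_n\norm{\alpha_0}$ in case (i), and at most $\eps\norm{\beta_0}$ in case (ii). Both are bounded by $\eps\gamma^{-N}\norm{\beta_0}$, which is at most $\frac12\sigma^3\norm{\beta_n}$ by \eqref{E:beta}. We obtain
\begin{equation}\label{E:key}
\rho(\beta_{n+1}-\tau_n\alpha_{n+1})\ge\sigma\norm{\beta_n-\tau_n\alpha_n}-\tfrac12\sigma^3\norm{\beta_n}.
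\end{equation}

We now show by induction that
\begin{equation}\label{E:ind}
\beta_n-\tau_n\alpha_n\in P\qquad\text{for }1\le n\le N.
\end{equation}
For $n=1$, this follows from $\rho(\beta_1)\ge\sigma\norm{\beta_0}\ge\tau_1\norm{\alpha_1}$. Assume it for some $n<N$. Since $\rho(\tau_n\alpha_n)<0$ and $\rho$ is $1$-Lipschitz, \eqref{E:beta} gives $\norm{\beta_n-\tau_n\alpha_n}\ge\sigma^2\norm{\beta_n}$. Hence, by \eqref{E:key},
$$\rho(\beta_{n+1}-\tau_n\alpha_{n+1})\ge\tfrac12\sigma^3\norm{\beta_n}\ge(1-\gamma)\norm{\beta_{n+1}}.$$
So $\gamma\beta_{n+1}-\tau_n\alpha_{n+1}\in P$, which is \eqref{E:ind} for $n+1$.

Finally, we use \eqref{E:key} with $n=N-1$. Since $\rho(-\tau_n\alpha_N)<0$, its left side is less than $\norm{\beta_N}\le\sigma^{-1}\norm{\beta_n}$. Therefore $\norm{\beta_n-\tau_n\alpha_n}\le2\sigma^{-2}\norm{\beta_n}$, and $\tau_n\norm{\alpha_n}\le3\sigma^{-2}\norm{\beta_n}$. By \eqref{E:lip} and \eqref{E:beta},
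$$\frac{\norm{\alpha_N}}{\norm{\beta_N}}\le\sigma^{-2}\frac{\norm{\alpha_{N-1}}}{\norm{\beta_{N-1}}}\le\frac{3\sigma^{-4}}{\tau_{N-1}}=3\sigma^{-6}\gamma^{N-2}\frac{\norm{\alpha_0}}{\norm{\beta_0}}\le\frac18\,\frac{\norm{\alpha_0}}{\norm{\beta_0}}.$$
This proves (i) and (ii).\hfill$\square$

\section{Proofs of Theorem A, Corollary B, Theorem C and Corollary D}\label{S:proofs}

We first locate the points that do not converge.

\begin{lem}\label{L:hyper}
Assume \textnormal{(S)} and $\rho(e)>0$. Let $C'$ be $C$ or $P$, and let $D$ be open. Suppose that every point of $D$ has an iterate with admissible orbit. Suppose also that $f^ny-f^nx\in P\setminus\{0\}$ for all large $n$ whenever $x,y\in D$ and $y-x\in C'\setminus\{0\}$. Let $m$ be as in Theorem \ref{T:main}. Then the set $E$ of those $x\in D$ for which $\om(x,f)$ is not a cycle of minimal period at most $m$ lies in finitely many Lipschitz hypersurfaces.
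\end{lem}

\begin{proof}
Let $\delta$ be as in Theorem \ref{T:main}, and let $c_1,\dots,c_l$ be a $(\sigma\delta/4)$-net of the compact set $\frac12(K+K)$. Put
$$V_i=\{x\in D:\rho(b-c_i)>0\text{ for some }b\in\om(x,f)\}.$$
If $x\in V_i$, $x'\in D$ and $x'-x\in C'$, then $x'\in V_i$. Let $E_i$ be the set of $x\in D\setminus V_i$ such that $x+te\in V_i$ for arbitrarily small $t>0$.

Let $x\in E$, and let $t>0$ be small. By Theorem \ref{T:main}, there are $a\in\om(x,f)$ and $b\in\om(x+te,f)$ with $b-a\in P$ and $\norm{b-a}\ge\delta$. Then $\rho(fb-fa)\ge\sigma\delta$. Choosing $c_i$ within $\sigma\delta/4$ of $\frac12(fa+fb)$, we get $\rho(fb-c_i)>0$ and $\rho(c_i-fa)>0$. The first inequality shows that $x+te\in V_i$. The second, with Lemma \ref{L:unord}(ii), shows that $x\notin V_i$. One index $i$ occurs for arbitrarily small $t$. So $E\subset E_1\cup\dots\cup E_l$.

No two points $x,x'\in E_i$ satisfy $x'-x\in\Int C'$, for otherwise $x'-(x+te)\in C'$ for small $t$, and $x'\in V_i$. The function $\ell'(v)=\max\{s:v-se\in C'\}$ is Lipschitz, because $e\in\Int C'$. If $E_i\neq\emptyset$, put
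$$\varphi_i(x)=\sup_{x'\in E_i}\ell'(x-x').$$
Then $\varphi_i$ vanishes on $E_i$. Hence it is finite and Lipschitz on $X$, and $\varphi_i(x+te)=\varphi_i(x)+t$. Thus $E_i$ lies in the Lipschitz hypersurface $\{\varphi_i=0\}$.
\end{proof}

\noindent{\it Proof of Theorem A.} Apply Proposition \ref{P:cone} with $K$ the attractor, $B=X$ and $G=F$. By Lemma \ref{L:basic}, $f=F^2$ satisfies (S). Every orbit is eventually admissible. If $y>x$ or $y<x$, then $f^ny-f^nx\in\pm P\setminus\{0\}$ for large $n$, by Proposition \ref{P:cone}(ii). So Theorem \ref{T:main} gives the alternative, with its $m$ replaced by $2m$.

Now let $\om(x,F)$ be a linearly unstable cycle, and take $p$ and $n$ as in \eqref{E:unst}. There is $s_0>0$ such that
$$F^n(p+se)\ge p+\tfrac32se\quad\text{and}\quad F^n(p-se)\le p-\tfrac32se\qquad\text{for }0<s\le s_0.$$
By monotonicity, if $x'\gg p$, then $F^{jn}x'\ge p+s_0e$ for all large $j$; the case $x'\ll p$ is symmetric. It follows that
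\begin{equation}\label{E:repel}
F^ix'-F^ip\in\pm C\setminus\{0\}\text{ for some }i\quad\Longrightarrow\quad\limsup_{j\to\infty}\norm{F^jx'-F^jp}\ge s_0.
\end{equation}
After replacing $x$ by an iterate, we may assume that $F^jx-F^jp\to0$. Let $g=f^N$, and let $\delta'>0$ be smaller than $s_0$ and all the numbers $r(g^jp)$.

Suppose that $y>x$ or $y<x$, and that $\limsup_j\norm{F^jy-F^jx}<\delta'$. Put $v_j=g^jx-g^jp$ and $v'_j=g^jy-g^jp$. By \eqref{E:repel}, neither vector lies in $\pm C\setminus\{0\}$. Since $w_j=v'_j-v_j$ does lie in this set, neither vector vanishes. So $v_j,v_j'\notin\pm P$ for all $j$, while $w_j\in\pm P\setminus\{0\}$ for large $j$. Apply Proposition \ref{P:dom}(i) at $g^jp$ to the pair $(g^jx,g^jy)$, and also to the reversed pair. It shows that $\norm{v_j}/\norm{w_j}$ and $\norm{v_j'}/\norm{w_j}$ both tend to zero. This contradicts $w_j=v'_j-v_j$.\hfill$\square$

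\vskip 3mm
\noindent{\it Proof of Corollary B.} The first assertion is Lemma \ref{L:hyper} with $f=F^2$, $C'=C$ and $D=X$. Let $O$ be the complement of the hypersurfaces. It is open, dense and prevalent. With $M=m!$, the limit $\pi(x)=\lim_jF^{jM}x$ exists for $x\in O$. The map $\pi$ is Borel and monotone, and its values are fixed points of $F^M$ in the attractor. Hence $\pi_+(x)=\lim_{t\downarrow0}\pi(x+te)$ exists, is fixed by $F^M$, and satisfies $\pi_+(x)\ge\pi(x)$. Let $Y$ be the Borel set of $x\in O$ with $\pi_+(x)\ne\pi(x)$.

If $x\in O\setminus Y$, then $\limsup_n\norm{F^n(x+te)-F^nx}\to0$ as $t\downarrow0$. By the last assertion of Theorem A, the cycle $\om(x,F)$ is linearly stable.

If $x\in Y$, then $\pi_+(x)\gg\pi(x)$ by strong monotonicity. So $F^{jM}(x+t_0e)\le\pi_+(x)$ for some $j$ and some small $t_0>0$. It follows that $\pi$ equals the constant $\pi_+(x)$ on the open set $\{x'\in O:x\ll x'\ll x+t_0e\}$. This set is disjoint from $Y$, and it contains $x+te$ for all small $t>0$. Therefore $Y$ is nowhere dense and meets each line parallel to $e$ in a countable set. This proves the second assertion.\hfill$\square$

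\vskip 3mm
\noindent{\it Proof of Theorem C.} Apply Proposition \ref{P:cone} with $K=A$ to get $P$, $U$ and $\eta$. Choose $\eps_1>0$ such that $U_1=\{x:\operatorname{dist}(x,A)\le2\eps_1\}$ lies in $U$. Since $A$ is compact, invariant and attracts bounded sets, there is $\eps\in(0,\eps_1)$ such that all $F$-orbits starting in $D=\{x:\operatorname{dist}(x,A)<\eps\}$ stay within $\eps_1$ of $A$. Choose $n_0\ge1$ such that $F^{n_0}(D)$ lies within $\eps/2$ of $A$.

Since $F$ is Lipschitz on $U$, we can decrease $\eta$ so that $\norm{G^nx-F^nx}<\eps/2$ for $x\in D$ and $n\le n_0$, whenever $\norm{G-F}_B\le\eta$. Then $G^{n_0}(D)\subset D$, and all $G$-orbits starting in $D$ stay in $U_1$. Let $K$ be the closure of the union of their $\om$-limit sets. As $G$ is compact, these orbits are relatively compact and $K$ is compact. Also $G(K)\subset K\subset U$.

Thus $f=G^2$ satisfies (S), and every point of $D$ has an admissible orbit. The conclusions follow from Theorem \ref{T:main} and from Lemma \ref{L:hyper} with $C'=P$.\hfill$\square$

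\vskip 3mm
\noindent{\it Proof of Corollary D.} Apply Corollary B to $\Phi_1$ and to $\Phi_{\sqrt2}$, and let $x$ lie outside both families of hypersurfaces. Then there are integers $M,M'\ge1$ such that $\Phi_{jM}x$ and $\Phi_{jM'\sqrt2}x$ converge as $j\to\infty$. So the $\om$-limit set of $x$ under $\Phi$ is a single orbit, which has both periods $M$ and $M'\sqrt2$. Since these are incommensurable, the orbit is an equilibrium.\hfill$\square$

\section{Examples}\label{S:ex}

\subsection{Piecewise smooth and semialgebraic maps}

Let $C$ be a solid cone in $\R^d$, and let $F:\R^d\to\R^d$ be locally Lipschitz with Clarke Jacobian $\partial F$. A matrix $T$ is \emph{strongly positive} if $Th\gg0$ for all $h>0$.

\begin{thm}\label{T:fin}
Let $F$ be pointwise dissipative, and assume one of the following.

\textnormal{(i)} $F$ is strongly monotone and piecewise affine, with finitely many polyhedral pieces.

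\textnormal{(ii)} All matrices in $\partial F(z)$, $z\in\R^d$, are strongly positive, and $F$ is piecewise $C^1$, or definable in an o-minimal structure (for instance, semialgebraic), or componentwise a difference of convex functions.

\noindent Then Theorem A and Corollary B apply. In particular, Lebesgue almost every orbit converges to a cycle, and the periods of these cycles are bounded.
\end{thm}

\begin{proof}
In case (i), the matrix of each full-dimensional piece is strongly positive, by strong monotonicity. Since $\partial F(z)$ lies in the convex hull of these matrices, (i) is a special case of (ii).

In case (ii), we use the mean value theorem \cite[Proposition 2.6.5]{Cl83}: $Fy-Fx$ lies in the convex hull of the vectors $T(y-x)$, where $T\in\partial F(x')$ and $x'$ runs over the segment from $x$ to $y$. With the upper semicontinuity of $\partial F$, it gives (H2). The maps listed in (ii) are semismooth in the sense of \cite{QS93}; see \cite[Chapter 2]{U11}, \cite{BDL} and \cite{Mi77}, respectively. This means that $Th'$ has a limit as $h'\to h$, $s\downarrow0$ and $T\in\partial F(z+sh')$. The mean value theorem then gives \eqref{E:ss} for $s_k'>0$, and the case $s'_k=0$ follows by continuity.
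\end{proof}

\subsection{Time-periodic parabolic equations}

Let $\Omega\subset\R^d$ be a smooth bounded domain. Consider
\begin{equation}\label{E:pde}
u_t=\Delta u+R(t,x,u,\nabla u),\qquad x\in\Omega,\ t>0,
\end{equation}
with homogeneous Dirichlet or Neumann boundary conditions. Assume that $R$ is locally Lipschitz, $\tau$-periodic in $t$, and semismooth in $(u,\xi)$ for each $(t,x)$. For instance, $R$ may be any expression built from $C^1$-functions by sums, products, maxima and minima. Assume also that $|R(t,x,u,\xi)|\le c(|u|)(1+|\xi|)$ for a continuous function $c$, and that $uR(t,x,u,0)<0$ for large $|u|$.

Let $X=X^\alpha$ be the fractional power space of the Laplacian in $L^p(\Omega)$, where $p>d$ and $\frac12+\frac d{2p}<\alpha<1$. It embeds in $C^1(\bar\Omega)$, and its cone of nonnegative functions is solid.

We treat at the same time the fully nonlinear Bellman equation
\begin{equation}\label{E:hjb}
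u_t=\max_{\iota\in I}\big\{\operatorname{tr}(a_\iota(t,x)D^2u)+b_\iota(t,x)\cdot\nabla u+R_\iota(t,x,u)\big\}
\end{equation}
on the torus $\mathbb T^d$, with $X=C(\mathbb T^d)$. Here $I$ is a compact metric space. The coefficients are continuous in $\iota$, $\tau$-periodic in $t$, and bounded in $C^2$ uniformly in $\iota$ for bounded $u$. The matrices $a_\iota$ are symmetric and uniformly positive definite, and $uR_\iota\le-1$ for large $|u|$. No monotonicity or convexity of $R_\iota$ in $u$ is assumed.

\begin{thm}\label{T:pde}
For each of \eqref{E:pde} and \eqref{E:hjb}, there are an integer $m$ and finitely many Lipschitz hypersurfaces in $X$ such that every solution starting outside them converges to a $k\tau$-periodic solution with $k\le m$. For autonomous equations, the limit can be taken to be an equilibrium.
\end{thm}

\begin{proof}
In view of Corollaries B and D, it suffices to check that the period map $F$ satisfies the hypotheses of Theorem A. Below, $L$ denotes a Lipschitz constant for the lower order terms on a bounded set containing the relevant values of the solutions.

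\vskip 2mm
\emph{Equation \eqref{E:pde}.} By the maximum principle and the standard semilinear theory \cite{He81}, solutions are global and classical for $t>0$, and $F$ is compact and pointwise dissipative. Moreover, $F$ is locally Lipschitz from $X^\alpha$ to $X^\beta$ for $\alpha<\beta<1$. So it has compact quotients.

Let $h>0$, $x_k\to z$ and $t_k\downarrow0$. The difference of the solutions starting at $x_k+t_kh$ and $x_k$, divided by $t_k$, is a supersolution of
$$\underline w_t=\Delta\underline w-L|\nabla\underline w|-L|\underline w|,\qquad\underline w(0)=h.$$
Hence $(F(x_k+t_kh)-Fx_k)/t_k\ge\underline w(\tau)$. By the strong maximum principle and Hopf's lemma, $\underline w(\tau)\gg0$. This proves (H2).

For (H3), we use the following consequence of the variation of constants formula and the singular Gronwall inequality \cite[Section 7.1]{He81}. Suppose that $D_k$ satisfies the boundary conditions, $D_k(0)\to0$ in $X$, and
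\begin{equation}\label{E:gron}
|\partial_tD_k-\Delta D_k|\le L(|D_k|+|\nabla D_k|)+\eps_k,
\end{equation}
where the functions $\eps_k$ are uniformly bounded and tend to zero pointwise. Then $D_k\to0$ in $C([0,\tau],X)$.

Let $u$, $u_k$ and $\bar u_k$ be the solutions starting at $z$, $z+s_kh_k$ and $z+s'_kh_k$. Put
$$a_k=\frac{u_k-u}{s_k},\qquad W_k=\frac{u_k-\bar u_k}{s_k-s_k'}.$$
Write $R[u]=R(t,x,u,\nabla u)$, and let $R'[u;w]$ be its pointwise directional derivative. It is Lipschitz in $(w,\nabla w)$. So the problem $w_t=\Delta w+R'[u;w]$, $w(0)=h$, has a unique mild solution. The function $a_k-w$ satisfies \eqref{E:gron} with
$$\eps_k=\big|s_k^{-1}(R[u+s_kw]-R[u])-R'[u;w]\big|.$$
Hence $a_k\to w$ in $C([0,\tau],X)$. Next, $\bar u_k=u+s_k'a_k+(s_k-s_k')(a_k-W_k)$. So $W_k-a_k$ vanishes at $t=0$ and satisfies \eqref{E:gron} with
$$\eps_k=\Big|\frac{R[u+s_ka_k]-R[u+s'_ka_k]}{s_k-s_k'}-\frac{R[u+s_ka_k]-R[u]}{s_k}\Big|.$$
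This tends to zero pointwise, by the semismoothness of $R$. Thus $W_k(\tau)\to w(\tau)$, which is \eqref{E:ss}.

\vskip 2mm
\emph{Equation \eqref{E:hjb}.} By the Evans--Krylov theory \cite{Kr87,Li96}, each continuous initial value gives a unique global solution, which is classical for $t>0$. The maximum principle and the Krylov--Safonov estimate show that $F$ is pointwise dissipative and compact. The difference $w$ of two solutions satisfies a linear uniformly parabolic equation with bounded measurable coefficients. The same estimate bounds a H\"older norm of $w(\tau)$ by a multiple of $\norm{w(0)}$, so $F$ has compact quotients. The positivity in (H2) follows as above, with $\Delta\underline w$ replaced by the minimal Pucci operator.

To prove (H3), let $u_0,u_1$ be solutions with initial values $z_0,z_1$ in a fixed bounded set, and let $s\in[0,1]$. The maximum in \eqref{E:hjb} is a convex operation, and the $R_\iota$ are uniformly $C^2$. Hence $(1-s)u_0+su_1$ is a supersolution up to an error $O(s(1-s)\norm{z_1-z_0}^2)$. By comparison, there is a constant $c$ such that
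$$F((1-s)z_0+sz_1)\le(1-s)Fz_0+sFz_1+cs(1-s)\norm{z_1-z_0}^2.$$
So, for fixed $z$ and bounded $h$, the function $s\mapsto F(z+sh)+cs^2\norm h^2$ is convex on $[0,1]$ at each point of $\mathbb T^d$. Let $S_h(s',s)\in X$ denote its slope over $[s',s]$.

As $s\downarrow0$, the functions $S_h(0,s)$ decrease pointwise. By compact quotients, they converge in $X$ to some limit $S$. Since $F$ is locally Lipschitz, $S_{h_k}(0,s_k)\to S$ whenever $h_k\to h$ and $s_k\downarrow0$. Convexity gives
$$S_{h_k}(0,s_k)\le S_{h_k}(s_k',s_k)\le S_{h_k}(s_k,2s_k)=2S_{h_k}(0,2s_k)-S_{h_k}(0,s_k).$$
Both outer terms converge uniformly to $S$. Hence so does $S_{h_k}(s_k',s_k)$, which proves \eqref{E:ss}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} F. Abdenur, C. Bonatti and S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, Israel J. Math. 183 (2011), 1--60.

\bibitem{AGL} M. Akian, S. Gaubert and B. Lemmens, Stability and convergence in discrete convex monotone dynamical systems, arXiv:1003.5346.

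\bibitem{B57} G. Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem{BDL} J. Bolte, A. Daniilidis and A. Lewis, Tame functions are semismooth, Math. Program. 117 (2009), 5--19.

\bibitem{Cl83} F. H. Clarke, Optimization and Nonsmooth Analysis, Wiley, New York, 1983.

\bibitem{Ha88} J. K. Hale, Asymptotic Behavior of Dissipative Systems, Amer. Math. Soc., Providence, 1988.

\bibitem{He81} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{PH93} P. Hess and P. Pol\'a\v{c}ik, Boundedness of prime periods of stable cycles and convergence to fixed points in discrete monotone dynamical systems, SIAM J. Math. Anal. 24 (1993), 1312--1330.

\bibitem{H85} M. W. Hirsch, Attractors for discrete-time monotone dynamical systems in strongly ordered spaces, in: Geometry and Topology, Lecture Notes in Math. 1167, Springer, 1985, 141--153.

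\bibitem{H88} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, J. Reine Angew. Math. 383 (1988), 1--53.

\bibitem{HS05} M. W. Hirsch and H. L. Smith, Monotone dynamical systems, in: Handbook of Differential Equations: Ordinary Differential Equations, Vol. II, Elsevier, 2005, 239--357.

\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{Kr87} N. V. Krylov, Nonlinear Elliptic and Parabolic Equations of the Second Order, Reidel, Dordrecht, 1987.

\bibitem{LN12} B. Lemmens and R. Nussbaum, Nonlinear Perron--Frobenius Theory, Cambridge Univ. Press, 2012.

\bibitem{Li96} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.

\bibitem{Mi77} R. Mifflin, Semismooth and semiconvex functions in constrained optimization, SIAM J. Control Optim. 15 (1977), 959--972.

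\bibitem{Pl72} V. A. Pliss, On a conjecture of Smale, Differ. Uravn. 8 (1972), 268--282.

\bibitem{P89} P. Pol\'a\v{c}ik, Convergence in smooth strongly monotone flows defined by semilinear parabolic equations, J. Differential Equations 79 (1989), 89--110.

\bibitem{PT92} P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak, Convergence to cycles as a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical systems, Arch. Rational Mech. Anal. 116 (1992), 339--360.

\bibitem{QS93} L. Qi and J. Sun, A nonsmooth version of Newton's method, Math. Program. 58 (1993), 353--367.

\bibitem{ST91} H. L. Smith and H. R. Thieme, Convergence for strongly order-preserving semiflows, SIAM J. Math. Anal. 22 (1991), 1081--1101.

\bibitem{Ta92} P. Tak\'a\v{c}, Domains of attraction of generic $\omega$-limit sets for strongly monotone discrete-time semigroups, J. Reine Angew. Math. 423 (1992), 101--173.

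\bibitem{T94} I. Tere\v{s}\v{c}\'ak, Dynamics of $C^1$ smooth strongly monotone discrete-time dynamical systems, preprint, Comenius University, Bratislava, 1994.

\bibitem{U11} M. Ulbrich, Semismooth Newton Methods for Variational Inequalities and Constrained Optimization Problems in Function Spaces, SIAM, Philadelphia, 2011.

\bibitem{WY20} Y. Wang and J. Yao, Dynamics alternatives and generic convergence for $C^1$-smooth strongly monotone discrete dynamical systems, J. Differential Equations 269 (2020), 9804--9818.

\bibitem{WY21} Y. Wang and J. Yao, Sharpened dynamics alternative and its $C^1$-robustness for strongly monotone discrete dynamical systems, arXiv:2109.10487.

\bibitem{WY22} Y. Wang and J. Yao, Nonexistence of observable chaos and its robustness in strongly monotone dynamical systems, arXiv:2203.02983.

\bibitem{WYZ} Y. Wang, J. Yao and Y. Zhang, Prevalent behavior of smooth strongly monotone discrete-time dynamical systems, arXiv:2103.04746.

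\end{thebibliography}

\end{document}
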